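# The best constant in Rosenthal's inequality for centered random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact upper bound on $\mathbb E|\sum X_i|^p$ for independent centered random variables, given $\sum \mathbb E X_i^2$ and $\sum\mathbb E|X_i|^p$, in the remaining open ranges $3<p<4$ and $4<p<5$. The answer is the one conjectured by Pinelis. Together with known results, this gives the best constant in Rosenthal's inequality for every $p>2$, with no symmetry assumption.

## 1. Introduction

Throughout, $Z$ is standard normal and $\Pi_\lambda$ is a *centered* Poisson variable with variance $\lambda$. Different random variables in one expression are independent.

For $p>2$ and $A,B>0$, let $\mathcal S_p(A,B)$ be the class of finite sums $S=\sum X_i$ of independent centered real random variables with
$$\sum \mathbb E|X_i|^p\le A,\qquad \sum \mathbb E X_i^2\le B .$$
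Put
$$\mathcal E_p(A,B)=\sup_{S\in\mathcal S_p(A,B)}\mathbb E|S|^p .$$
Rosenthal's inequality [12] states that $\mathcal E_p(A,B)\le C_p\max(A,B^{p/2})$. Define $c,\lambda>0$ by
$$\lambda c^2=B,\qquad \lambda c^p=A. \tag{1}$$

### Previous results

Johnson, Schechtman and Zinn [8] found the order of growth of the best constant in $p$. For *symmetric* summands, the exact bounds are known for all $p>2$. They are due to Utev [13], Ibragimov and Sharakhmetov [6], and Figiel, Hitczenko, Johnson, Schechtman and Zinn [4]. Chasapis, Eskenazis and Tkocz [3] treat subclasses of symmetric variables.

For general centered summands, the following was known.

* For even $p\ge4$, $\mathcal E_p(A,B)=c^p\,\mathbb E|\Pi_\lambda|^p$ (Bestsennaya and Utev [2]; see also [7]).
* Pinelis [11, Theorem 1.3] gave the same formula for all real $p\ge5$.
* For $2<p\le3$, $\mathcal E_p(A,B)=A+B^{p/2}\,\mathbb E|Z|^p$ (Pinelis [11, Theorem 1.5], building on work of Tyurin).

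Pinelis [11, Section 1] left the ranges $3<p<4$ and $4<p<5$ open. He conjectured that the two formulas extend up to $p=4$ from either side, and compared the problem to the difficult range of Khinchin's inequality settled by Haagerup [5]. To our knowledge, both ranges have remained open.

### New results

**Theorem 1.** *Let $A,B>0$.*

*(a) If $3\le p\le4$, then $\mathcal E_p(A,B)=A+B^{p/2}\,\mathbb E|Z|^p$.*

*(b) If $p\ge4$, then $\mathcal E_p(A,B)=c^p\,\mathbb E|\Pi_\lambda|^p$, with $c,\lambda$ as in (1).*

The new cases are $3<p<4$ and $4<p<5$. By homogeneity, the best constant $C_p$ equals $\mathcal E_p(1,1)$. Adding the known range $2<p\le 3$ gives the complete answer.

**Corollary 2.** *The least $C_p$ such that*
$$\mathbb E\Big|\sum X_i\Big|^p\le C_p\max\Big\{\sum\mathbb E|X_i|^p,\ \Big(\sum \mathbb EX_i^2\Big)^{p/2}\Big\}$$
*for all finite families of independent centered random variables is*
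$$C_p=\begin{cases}1+2^{p/2}\,\Gamma\big(\tfrac{p+1}2\big)/\sqrt\pi, & 2<p\le4,\\[2pt] e^{-1}\sum_{k\ge0}|k-1|^p/k!, & p\ge4.\end{cases}$$

Our method also allows an arbitrary extra summand.

**Theorem 3.** *Let $p>4$ and $\mathbb E|X|^p<\infty$. Then*
$$\sup_{S\in\mathcal S_p(A,B)}\mathbb E|X+S|^p=\sup\mathbb E\big|X+u\Pi_{\alpha}-v\Pi'_{\beta}\big|^p,$$
*where the second supremum is over $u,v>0$ and $\alpha,\beta\ge0$ with $\alpha u^2+\beta v^2=B$ and $\alpha u^p+\beta v^p=A$.*

The theorems and conjectures of [11] are also formulated with an extra summand $X$. Section 7 shows that both conjectures fail in that generality. It also shows that [11, Theorem 1.3] fails for a certain centered $X$ at $p=8$. We do not use that theorem, and Theorem 1(b) gives an independent proof of its formula for $\mathcal E_p(A,B)$.

### Method

Our strategy resembles in part the one by which Mattner and Shevtsova [10] proved an optimal Berry–Esseen inequality. They reduce an extremal problem to laws with few atoms. They then handle those laws using a touching majorant $a+bx+cx^2+d|x|^3$ and higher-order convex orderings.

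We use a similar reduction and majorant for Lévy measures, in the variational setting of [11]. The argument in [11] requires $p\ge5$, the range in which the fourth derivative of $|x|^p$ is convex. Two new ingredients remove that requirement.

1. A differential inequality links the gap below the majorant at $u$ with the gap at $-u$. It allows at most one contact point on each half-line (Section 4).
2. A logarithmic ordering of the two tails of a Poisson law shows that jumps of opposite signs are never optimal (Sections 5 and 6).

From now on,
$$q=p-2,\qquad f(x)=|x|^p .$$

## 2. Reduction to infinitely divisible laws

The material in this section is essentially known [11, 13]. We include short proofs.

For a finite positive measure $H$ on $\mathbb R$ with compact support, define $Y_H$ by
$$\mathbb E e^{itY_H}=\exp\int\frac{e^{itu}-1-itu}{u^2}\,H(du),$$
where the integrand equals $-t^2/2$ at $u=0$. Then $Y_H$ is centered with variance $H(\mathbb R)$. Adding measures corresponds to adding independent variables, and $H=\alpha u^2\delta_u$ gives $u\Pi_\alpha$.

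If $H$ is supported in $[-L,L]$, then $\mathbb Ee^{\pm Y_H}\le\exp(H(\mathbb R)e^L/2)$. Consequently, if $\mathbb E|X|^p<\infty$, the map $H\mapsto \mathbb Ef(X+Y_H)$ is weakly continuous on such measures.

For a random variable $W$ with $\mathbb E|W|^p<\infty$, put
$$\psi_W(u)=\int_0^1(1-s)\,\mathbb Ef''(W+su)\,ds .$$
For $u\ne0$, this equals $u^{-2}\,\mathbb E[f(W+u)-f(W)-uf'(W)]$.

Lévy processes with bounded jumps have all moments, so Itô's formula gives
$$\frac{d}{dt}\,\mathbb Ef(W+Y_{tK})=\int\psi_{W+Y_{tK}}\,dK,\qquad t\ge0. \tag{2}$$
In particular, $(r,t)\mapsto\mathbb Ef(X+Y_{rH}+Y_{tK})$ has continuous partial derivatives on $[0,\infty)^2$. Hence
$$\frac{d}{dt}\Big|_{t=0+}\mathbb Ef\big(X+Y_{(1-t)H+tK}\big)=\int\psi_{X+Y_H}\,d(K-H). \tag{3}$$
Taking $W=0$ and $t=0$ in (2) also gives
$$n\,\mathbb E|Y_{K/n}|^p\longrightarrow\int|u|^q\,K(du). \tag{4}$$

Let $\mathcal H(A,B)$ be the set of compactly supported positive measures $H$ with
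$$H(\mathbb R)=B,\qquad \int|u|^q\,H(du)=A.$$

**Lemma 4.** *If $p\ge3$ and $\mathbb E|X|^p<\infty$, then*
$$\sup_{S\in\mathcal S_p(A,B)}\mathbb E|X+S|^p=\sup_{H\in\mathcal H(A,B)}\mathbb E|X+Y_H|^p .$$

*Proof.* Let $H\in\mathcal H(A,B)$. The variable $Y_H$ is a sum of $n$ independent copies of $Y_{H/n}$. By (4), $(1-\varepsilon)Y_H\in\mathcal S_p(A,B)$ for every $\varepsilon\in(0,1)$. This proves "$\ge$".

For the converse, take conditional expectations on finite $\sigma$-fields and multiply by $1-\varepsilon$. By approximation in $L^p$, we may thus assume that each $X_i$ takes finitely many values and that both moment constraints are strict.

We now use the Poissonization inequality of [13]. Let $g(y)=|x+y|^p$, so that $g''$ is convex. Let $\xi,\xi_1,\xi_2,\dots$ be copies of $X_i$. By Jensen's inequality, $g_1(y)=\mathbb Eg(y+\xi)-g(y)$ satisfies $g_1''\ge0$. The sequence $a_k=\mathbb Eg(\xi_1+\dots+\xi_k)$ has increments $\mathbb Eg_1(\xi_1+\dots+\xi_k)$, which are therefore nondecreasing. So $a_1\le\mathbb Ea_N$ when $N$ is Poisson with mean $1$.

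Applying this to one summand at a time gives
$$\mathbb E|X+S|^p\le\mathbb E|X+Y_{H_0}|^p,\qquad H_0(du)=u^2\sum_i\mathbb P(X_i\in du).$$
Since both constraints are strict, we can add one atom to $H_0$ to obtain a member of $\mathcal H(A,B)$. This adds an independent centered variable, which cannot decrease the $p$-th moment. ∎

## 3. Proof of Theorem 1(a)

If $p=4$, every $H\in\mathcal H(A,B)$ satisfies $\mathbb EY_H^4=A+3B^2$. This proves both parts of the theorem at $p=4$.

Let $3\le p<4$. We use the classical representation (see, e.g., [5])
$$|x|^p=\kappa_p\int_0^\infty\Big(\cos tx-1+\frac{t^2x^2}2\Big)\frac{dt}{t^{p+1}},\qquad \kappa_p>0. \tag{5}$$
It follows by scaling, and its integrand is nonnegative.

For $H\in\mathcal H(A,B)$, put $R(t)=\int u^{-2}(1-\cos tu)\,H(du)$. Then $0\le R(t)\le Bt^2/2$, so
$$\mathbb E\cos(tY_H)\le|\mathbb Ee^{itY_H}|=e^{-R(t)}\le e^{-Bt^2/2}+\Big(\frac{Bt^2}2-R(t)\Big).$$
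By (5) and Tonelli's theorem,
$$\mathbb E|Y_H|^p\le B^{p/2}\mathbb E|Z|^p+\kappa_p\int_0^\infty\Big(\frac{Bt^2}2-R(t)\Big)\frac{dt}{t^{p+1}}=B^{p/2}\mathbb E|Z|^p+A .$$

For sharpness, take $L$ large and put
$$K=\tfrac12AL^{-q}(\delta_L+\delta_{-L}),\qquad H=(B-AL^{-q})\delta_0+K\in\mathcal H(A,B).$$
For $p\ge2$, the $p$-th absolute moment is superadditive on independent symmetric variables. Hence
$$\mathbb E|Y_H|^p\ge(B-AL^{-q})^{p/2}\,\mathbb E|Z|^p+n\,\mathbb E|Y_{K/n}|^p .$$
Let $n\to\infty$, using (4), and then let $L\to\infty$. Lemma 4 completes the proof. ∎

## 4. A maximizer has at most two atoms

In this section $p>4$, so $q>2$.

**Lemma 5.** *Let $\mathbb E|W|^p<\infty$ and $\mathbb P(W\ne0)>0$. Let $a,b\in\mathbb R$ and $L>0$, and suppose that*
$$D(u):=a+b|u|^q-\psi_W(u)\ge0\quad\text{on }[-L,L].$$
*Then $D(0)>0$, and $D$ has at most one zero in each of $(0,L]$ and $[-L,0)$.*

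*Proof.* Write $\psi=\psi_W$, so that
$$\psi(u)=p(p-1)\int_0^1(1-s)\,\mathbb E|W+su|^q\,ds.$$
Since $q>2$, the function $D$ is $C^2$, and $D''(0)=-\psi''(0)<0$. Thus $0$ is not a local minimum of $D$, and so $D(0)>0$.

Fix $w\in\mathbb R$ and let $h(u)=|w+u|^q$. Differentiation gives
$$(q-1)u\,h'(u)-u^2h''(u)=q(q-1)\,wu\,|w+u|^{q-2}.$$
Apply the tangent-line inequality for the strictly convex function $t\mapsto t^{q/2}$, at $t=(w+u)^2$, to the point $(w-u)^2$. It gives
$$h(u)-h(-u)\le2q\,wu\,|w+u|^{q-2},$$
with strict inequality when $wu\neq0$. Therefore
$$(q-1)u\,h'(u)-u^2h''(u)\ge\tfrac{q-1}2\big(h(u)-h(-u)\big).$$
Replace $u$ by $su$ and $w$ by $W$, and integrate. For $u\ne0$ we obtain
$$(q-1)u\,\psi'(u)-u^2\psi''(u)>\tfrac{q-1}2\big(\psi(u)-\psi(-u)\big).$$
The differential operator on the left annihilates the even functions $1$ and $|u|^q$. Hence, for $0<|u|\le L$,
$$u^2D''(u)-(q-1)uD'(u)>\tfrac{q-1}2\big(D(-u)-D(u)\big)\ge-\tfrac{q-1}2D(u). \tag{6}$$

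Fix a sign. For $x\le\log L$, put $u=\pm e^x$ and $P(x)=e^{-qx/2}D(u)$. By (6),
$$P''(x)=e^{-qx/2}\Big[u^2D''(u)-(q-1)uD'(u)+\frac{q^2}4D(u)\Big]>\frac{(q-1)^2+1}{4}\,P(x)\ge0 .$$
So $P$ is nonnegative and strictly convex. It therefore has at most one zero. ∎

Let $\mathcal H_L(A,B)$ consist of the members of $\mathcal H(A,B)$ supported in $[-L,L]$.

**Proposition 6.** *Let $L>c$ and $\mathbb E|X|^p<\infty$. The maximum of $\mathbb E|X+Y_H|^p$ over $\mathcal H_L(A,B)$ is attained. Every maximizer has the form*
$$H=\alpha u^2\delta_u+\beta v^2\delta_{-v},\qquad u,v\in(0,L],\quad\alpha,\beta\ge0 .$$

*Proof.* The set $\mathcal H_L(A,B)$ is weakly compact and contains $B\delta_c$, so a maximizer $H$ exists. Put $W=X+Y_H$. This variable has positive variance. By (3), $H$ also maximizes the linear functional $K\mapsto\int\psi_W\,dK$ over $\mathcal H_L(A,B)$.

For $t\in[0,L^q]$, let $\varphi(t)$ be the maximum of $\int\psi_W\,dK$ over probability measures $K$ on $[-L,L]$ with $\int|u|^q\,dK=t$. The function $\varphi$ is finite and concave. It thus has a supporting line $a+bt$ at the interior point $c^q=A/B$.

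Since $\psi_W(u)\le\varphi(|u|^q)$, the function $D(u)=a+b|u|^q-\psi_W(u)$ is nonnegative on $[-L,L]$. Moreover,
$$\int D\,dH=B\big(a+bc^q-\varphi(c^q)\big)=0 .$$
So $H$ is carried by the zeros of $D$, and Lemma 5 applies. ∎

Theorem 3 follows from Lemma 4 and Proposition 6 by letting $L\to\infty$.

## 5. A logarithmic inequality for the Poisson law

Write $\log_+=\max(\log,0)$, with $\log_+0=0$. For a centered variable $U$ with finite variance, define
$$T_U(y)=\mathbb E\Big[U\log_+\frac{|U|}y\Big],\qquad y>0 .$$

**Lemma 7.** *For every $\lambda>0$, we have $T_{\Pi_\lambda}(y)\ge0$ for all $y>0$. The inequality is strict for $y\ge\lambda$.*

*Proof.* Let $U=\Pi_\lambda$ and $T=T_U$. The last assertion holds because $U\ge-\lambda$ and $U$ is unbounded above.

Let $m_k=e^{-\lambda}\lambda^k/k!$ for $k\ge0$, and $m_k=0$ for $k<0$. Summing the identity $(k-\lambda)m_k=\lambda(m_{k-1}-m_k)$ gives
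$$T(y)=\int_y^\infty\mathbb E\big[U\mathbf 1_{|U|>t}\big]\frac{dt}t=\int_y^\infty G(t)\frac{dt}t,\qquad G(t)=\lambda\big(m_{\lfloor\lambda+t\rfloor}-m_{\lfloor\lambda-t\rfloor}\big).$$

**Step 1: reduction to a sum.** Put
$$M=\lfloor2\lambda\rfloor+1,\qquad \varepsilon=M-2\lambda\in(0,1].$$
Let $d$ range over the positive integers with $d\equiv M-1\pmod 2$. For each such $d$, set
$$i=\frac{M-1-d}2,\qquad j=\frac{M-1+d}2,$$
$$x=x_d=j-\lambda=\frac{d-1+\varepsilon}2,\qquad z=\lambda-i=\frac{d+1-\varepsilon}2 .$$
Then $j$ ranges over the integers greater than $\lambda$. Also $x_{d+2}=x+1=z+\varepsilon$ and $0<x\le z$.

To the left of the smallest $x_d$ we have $G\ge0$, because there $\lfloor\lambda+t\rfloor=\lfloor\lambda\rfloor$ is a mode.

On $(x,z)$ we have $G=\lambda(m_j-m_i)$. On $(z,x+1)$, the value of $G$ exceeds this number by $\lambda(m_i-m_{i-1})=zm_i\ge0$. Hence $T(y)$ is a concave function of $\log y$ on $[x_d,x_{d+2}]$.

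It therefore suffices to show that $T(x_d)\ge0$ for every $d$. We have $T(x_d)=J_d+J_{d+2}+\cdots$, where
$$J_d=\int_x^{x+1}G(t)\frac{dt}t=\lambda(m_j-m_i)\log\Big(1+\frac1x\Big)+m_i\,z\log\Big(1+\frac\varepsilon z\Big). \tag{7}$$
If $i<0$, then $J_d>0$. This settles the case $M=1$.

For $M\ge3$ we will prove that
$$J_d\ge w_d-w_{d+2},\qquad\text{where } w_d=\begin{cases}0,&d\le2,\\ \dfrac{d-1}{12}\,m_{(M-1-d)/2},&d\ge3.\end{cases} \tag{8}$$
Summing (8) gives $T(x_d)\ge w_d\ge0$. If $i<0$, the right side of (8) vanishes. So we may assume $i\ge0$, that is, $d+1\le M$. The case $M=2$ is treated in Step 4.

**Step 2: proof of (8) for $d\ge2$.** The $d$ integers $k=i+1,\dots,j$ are symmetric about $M/2$, and $\sum(k-M/2)^2=d(d^2-1)/12$. Pairing $k$ with $M-k$ gives
$$\prod_{k=i+1}^j\frac{2k}M=\prod_{k=i+1}^j\Big(1-\frac{4(k-M/2)^2}{M^2}\Big)^{1/2}\le\exp\Big(-\frac{d(d^2-1)}{6M^2}\Big).$$
Also $\log(2\lambda/M)\ge-\varepsilon/(2\lambda)$. Therefore
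$$\lambda\Big(\frac{m_j}{m_i}-1\Big)\ge\lambda\log\frac{m_j}{m_i}\ge-\frac{d\varepsilon}2+\frac{\lambda d(d^2-1)}{6M^2}. \tag{9}$$

Put $n=d+\varepsilon=2x+1$. The power series of $\log\frac{1+s}{1-s}$ gives
$$\frac2n\le\log\Big(1+\frac1x\Big)\le\frac2n+\frac2{3n(n^2-1)}$$
and
$$z\log\Big(1+\frac\varepsilon z\Big)\ge\frac{2z\varepsilon}{2z+\varepsilon}=\varepsilon\Big(1-\frac{\varepsilon}{d+1}\Big)\ge\frac{\varepsilon d}n .$$
Insert these bounds and (9) into (7). With $\theta=2\varepsilon d/(n(n^2-1))$, we obtain
$$\frac{6J_d}{m_i}\ge-\theta+\frac{2\lambda\,d(d^2-1)}{M^2n}\ge-\theta+\frac{d^2(d-1)}{M(d+1)}. \tag{10}$$
The last step uses $2\lambda/M\ge1-1/M\ge d/(d+1)$ and $n\le d+1$.

Next, $m_{i-1}/m_i=1-z/\lambda$, and
$$\frac z\lambda=\frac{d+1-\varepsilon}{M-\varepsilon}\le\frac{d+1}M.$$
Hence
$$\frac{6(w_d-w_{d+2})}{m_i}\le-1-\frac12\mathbf 1_{d=2}+\frac{(d+1)^2}{2M}. \tag{11}$$
By (10) and (11), it is enough to check that
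$$\theta+\frac{d+1}M\,b_d\le1+\frac12\mathbf 1_{d=2}, \tag{12}$$
where
$$b_d=\frac{d+1}2-\frac{d^2(d-1)}{(d+1)^2}=\frac{7-d}2-\frac{5d+3}{(d+1)^2}.$$
We have $b_2=\frac{19}{18}$, $b_3=\frac78$, $b_4=\frac{29}{50}$, $b_5=\frac29$, and $b_d\le\frac12$ for $d\ge6$.

Since $\varepsilon/(n-1)\le1/d$, we have $\theta\le2/(d(d+1))$. Thus $\theta\le\frac13$ for $d=2$, and $\theta\le\frac1{10}$ for $d\ge4$. For $d=3$,
$$n(n^2-1)=(2+\varepsilon)(3+\varepsilon)(4+\varepsilon)\ge24+26\varepsilon\ge50\varepsilon,$$
so $\theta\le\frac3{25}<\frac18$.

Recall that $d+1\le M$. The left side of (12) is therefore at most $\frac13+\frac{19}{18}<\frac32$ when $d=2$, and at most $\frac18+\frac78=1$ when $d\ge3$. This proves (12).

**Step 3: proof of (8) for $d=1$.** Now $M$ is even, $j=M/2=i+1$, $x=\varepsilon/2\in(0,\frac12]$ and $z=1-x$. Also $m_j/m_i=1-x/j$. Formula (7) becomes
$$\frac{J_1}{m_i}=-\frac\lambda j\,x\log\Big(1+\frac1x\Big)+(1-x)\log\frac{1+x}{1-x}\ \ge\ -x\log\Big(1+\frac1x\Big)+2x(1-x). \tag{13}$$
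For every $K>0$, concavity of the logarithm gives
$$x\log(1+1/x)\le x\,(\log K-1+1/K)+1/K.$$

* For $x\le\frac15$, take $K=12$. Since $\log12-\frac{11}{12}<1.6\le2(1-x)$, the right side of (13) is at least $-\frac1{12}$.
* For $\frac15\le x\le\frac12$, take $K=4$. Since $\log 4-\frac34<0.64$, the right side of (13) is at least $1.36x-2x^2-0.25$. This concave function has endpoint values $-0.058$ and $-0.07$.

In both cases,
$$J_1\ge-m_i/12. \tag{14}$$
If $M\ge4$, then $m_{i-1}/m_i=i/\lambda\ge(M-2)/M\ge\frac12$. Thus $w_3=m_{i-1}/6\ge m_i/12$, and (8) follows from (14).

**Step 4: the case $M=2$.** Only $T(x_1)$ needs checking. For $d=1$ we have $i=0$, $j=1$ and $\lambda=1-x$, and (13) and (14) still hold. The equality in (13) gives
$$J_1\ge\lambda m_0\,x\,\big(2-\log(1+1/x)\big).$$
This is positive if $x\ge\frac15$, because $\log6<2$. If $x<\frac15$, then $\lambda>\frac45$, and
$$J_3=\lambda m_2\log\Big(1+\frac1{1+x}\Big)\ge\frac12\Big(\frac45\Big)^3m_0\log\frac32>\frac{m_0}{10}.$$
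By (14), $J_1+J_3>0$. Since $J_d>0$ for all $d\ge3$, we get $T(x_1)>0$ in both cases. ∎

## 6. Aligning the jumps, and proof of Theorem 1(b)

The next proof passes to rotation-invariant planar vectors. It uses the fact that $|z|^q$ is bisubharmonic in the plane for $q>2$. Both devices are familiar from sharp Khinchin inequalities [1, 9].

**Proposition 8.** *Let $p>4$, $U=u\Pi_\alpha$ and $V=v\Pi'_\beta$, where $u,v,\alpha,\beta>0$. Then*
$$\mathbb E|U+V|^p>\mathbb E|U-V|^p .$$

*Proof.* Let $\xi,\xi'$ be uniform on the unit sphere of $\mathbb R^3$. Their inner product is uniform on $[-1,1]$. So, for real $a,b$,
$$2p\,ab\;\mathbb E|a\xi+b\xi'|^q=p\,ab\int_{-1}^1(a^2+b^2+2abt)^{q/2}\,dt=|a+b|^p-|a-b|^p .$$

Write the projections of $\xi,\xi'$ onto a fixed plane as $\rho\zeta$ and $\rho'\zeta'$. Here $\zeta,\zeta'$ are uniform on the unit circle, $\rho,\rho'\in(0,1]$, and all four variables are independent. The vector $a\xi+b\xi'$ is rotation invariant, so projecting it multiplies its $q$-th absolute moment by $\mathbb E\rho^q$. With $\Phi(r,s)=\mathbb E|r\zeta+s\zeta'|^q$, this gives
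$$|a+b|^p-|a-b|^p=\frac{2p}{\mathbb E\rho^q}\;ab\;\mathbb E\,\Phi(|a|\rho,|b|\rho'). \tag{15}$$

For $\gamma>0$, the function $|z|^\gamma$ is continuous and subharmonic in the plane. Its distributional Laplacian is the locally integrable function $\gamma^2|z|^{\gamma-2}$. Jensen's formula for subharmonic functions reads
$$\mathbb E|z_0+r\zeta|^\gamma=|z_0|^\gamma+\frac{\gamma^2}{2\pi}\int_{\mathbb R^2}\log_+\frac r{|z|}\;|z_0+z|^{\gamma-2}\,dz .$$
Apply it first with $\gamma=q$ and then with $\gamma=q-2>0$. The result is
$$\Phi(r,s)=r^q+s^q+\Big(\frac{q(q-2)}{2\pi}\Big)^2\iint\log_+\frac r{|z|}\,\log_+\frac s{|z'|}\;|z+z'|^{q-4}\,dz\,dz'. \tag{16}$$

Insert (16) into (15), put $a=U$ and $b=V$, and take expectations. The terms coming from $r^q$ and $s^q$ vanish because $\mathbb EV=\mathbb EU=0$. The last term of (16) has a nonnegative integrand and is at most $(r+s)^q$, so Fubini's theorem applies. For a constant $C>0$ depending only on $p$, we get
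$$\mathbb E|U+V|^p-\mathbb E|U-V|^p=C\iint\mathbb E\,T_U\Big(\frac{|z|}\rho\Big)\;\mathbb E\,T_V\Big(\frac{|z'|}{\rho'}\Big)\;|z+z'|^{q-4}\,dz\,dz' .$$
Now $T_U(y)=u\,T_{\Pi_\alpha}(y/u)$, and similarly for $V$. By Lemma 7, the integrand is nonnegative. It is positive almost everywhere on the set where $|z|$ and $|z'|$ are large. ∎

**Proof of Theorem 1(b).** The case $p=4$ was treated in Section 3. Let $p>4$ and $L>c$, and let $H$ maximize $\mathbb E|Y_H|^p$ over $\mathcal H_L(A,B)$. By Proposition 6,
$$H=\alpha u^2\delta_u+\beta v^2\delta_{-v}.$$

Suppose that $\alpha,\beta>0$. The measure $\alpha u^2\delta_u+\beta v^2\delta_v$ also lies in $\mathcal H_L(A,B)$. By Proposition 8 it gives a strictly larger moment, which is a contradiction.

So $H$ has a single atom, and the constraints force $H=B\delta_{c}$ or $H=B\delta_{-c}$. The maximum therefore equals $c^p\,\mathbb E|\Pi_\lambda|^p$ for every $L>c$. Lemma 4 completes the proof. ∎

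The proof also shows that, for $p>4$, the measures $B\delta_{\pm c}$ are the only maximizers in $\mathcal H(A,B)$.

## 7. The formulas do not extend to a general extra summand

### One Poisson term is not enough in Theorem 3

Take $A=B=t$, so that $c=1$ and $\lambda=t$. Suppose that $X$ satisfies
$$\mathbb EX=0,\qquad\psi_X(1)=\psi_X(-1),\qquad\psi_X'(1)+\psi_X'(-1)\ne0. \tag{17}$$
For $|\varepsilon|<1$, let
$$K_\varepsilon=\tfrac12\delta_{(1+\varepsilon)^{1/q}}+\tfrac12\delta_{-(1-\varepsilon)^{1/q}}.$$
Then $tK_\varepsilon\in\mathcal H(t,t)$. The derivative of $\int\psi_X\,dK_\varepsilon$ at $\varepsilon=0$ is $(\psi_X'(1)+\psi_X'(-1))/(2q)\neq0$. So $\int\psi_X\,dK_\varepsilon>\psi_X(\pm1)$ for some $\varepsilon$. By (2) and Lemma 4, for all small $t>0$,
$$\sup_{S\in\mathcal S_p(t,t)}\mathbb E|X+S|^p>\max_\pm\,\mathbb E|X\pm\Pi_t|^p. \tag{18}$$

For $p=8$, let $X$ take the values $1,-2,3$ with probabilities $\frac{35}{60},\frac{22}{60},\frac3{60}$. Then $\mathbb EX=0$, $\mathbb EX^3=-1$ and $\mathbb EX^5=1$. The odd part of $\psi_X(u)$ is $56(u-u^3)$, so (17) holds. This is a counterexample to the general form of [11, Theorem 1.3], which asserts that the two sides of (18) are equal for all centered $X$ when $p\ge5$.

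Such an $X$ also exists for every noninteger $p>4$. Consider the odd map
$$x\longmapsto\big(x,\ \psi_x(1)-\psi_x(-1),\ \psi_x'(1)+\psi_x'(-1)\big)\in\mathbb R^3,$$
where $\psi_x$ corresponds to the constant variable $x$. Near $x=1$, up to smooth terms, its last two coordinates are
$$-|x-1|^p\qquad\text{and}\qquad p\,\mathrm{sgn}(x-1)|x-1|^{p-1}+2|x-1|^p.$$
Thus the three coordinates are linearly independent functions. The range of the map is symmetric and spans $\mathbb R^3$, so its convex hull contains a point $(0,0,\eta)$ with $\eta\ne0$. This gives a finitely valued $X$ satisfying (17).

### The range $3<p<4$

Suppose that $\mathbb E|X+S|^p\le A+\mathbb E|X+\sqrt B\,Z|^p$ for all $A,B>0$ and all $S\in\mathcal S_p(A,B)$. Apply Lemma 4 with $H=t\delta_u$, and use (2) as $t\downarrow0$. This gives
$$\psi_X(u)\le\psi_X(0)+|u|^q\quad\text{for all }u.$$
Since $q>1$, it follows that $\psi_X'(0)=0$, that is, $\mathbb E\big[\mathrm{sgn}(X)|X|^{p-3}\big]=0$. This fails for every centered asymmetric two-point variable $X$.
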